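\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,xspace,times,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cl}[thm]{Claim}
\newtheorem{defn}[thm]{Definition}

\newcommand{\dr}{Dial-a-Ride\xspace}
\newcommand{\mdr}{{\sf mDaR}\xspace}
\newcommand{\lb}{\mathsf{LB}}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\mst}{\mathsf{mst}}
\newcommand{\flow}{\mathsf{flow}}

\title{A Sublogarithmic Approximation for\\ Minimum Makespan Multi-vehicle Dial-a-Ride}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In {\em preemptive multi-vehicle \dr}, vehicles of capacity $k$ are stationed at depots in an $n$-vertex metric, and
they must carry objects from given sources to given destinations. An object may be set down on the way and picked up
later by any vehicle. The goal is to minimize the {\em makespan}, the time at which the last vehicle is back at its
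depot. The best approximation ratio known for this problem has been $O(\log^3 n)$, due to G\o rtz, Nagarajan and Ravi.
For a single vehicle it has been $O(\log n)$.

We give a deterministic $O(\log n/\log\log n)$-approximation algorithm for any number of vehicles, which improves both
bounds. It preempts each object at most three times, and its ratio is asymptotically the best possible against the
lower bounds that it uses. With one preemption per object we obtain a ratio of $O(\log n)$. Without capacities we
obtain $O(\log t/\log\log t)$, where $t$ is the number of distinct depots.

For metrics induced by graphs that exclude a fixed minor, we improve the ratio for the capacitated problem from
$O(\log^2 n)$ to $O(1)$. We also obtain a constant ratio in doubling metrics.
\end{abstract}

\section{Introduction}

An instance of {\em multi-vehicle \dr} (\mdr) has $m$ objects, each with a source and a destination in an $n$-vertex
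metric, and $q$ vehicles of capacity $k$ that are based at $t$ distinct depots. We consider the {\em preemptive}
problem, in which objects can wait at intermediate vertices and change vehicles there. The objective is the {\em
makespan}. A parcel service that has several garages and wants to finish the day's work early faces a problem of this
kind.

G\o rtz, Nagarajan and Ravi~\cite{gnr} gave a randomized $O(\log^3 n)$-approximation algorithm for \mdr. For one
vehicle, the algorithm of Charikar and Raghavachari~\cite{cr} combined with the tree embedding of~\cite{frt} has ratio
$O(\log n)$. To our knowledge neither bound has been improved; see the recent account by Zhao and Xiao~\cite{zx2}. On
the negative side, G\o rtz~\cite{g} showed that the single vehicle problem is hard to approximate within
$\log^{1/4-\epsilon}n$, unless NP has randomized algorithms of expected quasi-polynomial running time.

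There are two separate obstacles to a better ratio. The first is coordination. When a single tour is cut into pieces
for many vehicles, the pieces depend on each other, and the vehicles may not be located where the work is. The second
is the use of random tree embeddings, which lose a factor of $\Theta(\log n)$ even for one vehicle. We address both,
and obtain a ratio for many vehicles that is smaller than the one previously known for a single vehicle.

\subsection{Results, Techniques and Paper Outline}

All our algorithms are deterministic and run in polynomial time.

\paragraph{Uncapacitated \mdr.} Section~\ref{sec:uncap} treats the case $k\ge m$, where coordination is the only
difficulty. The previous ratio was $O(\log t)$, with $O(\log t)$ preemptions per object~\cite{gnr}.

\begin{thm}\label{th:uncap}
Uncapacitated preemptive \mdr has an $O(\log t/\log\log t)$-approximation algorithm. Each object is preempted at most
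three times, always at a depot.
\end{thm}

We divide the objects into overlapping regions by ball growing. Each region is served in a constant number of rounds,
and each round consists of independent trips. A single matching then assigns all trips to vehicles. The radius of the
regions and their overlap enter the makespan as a sum, rather than as a product, and this is what allows a
sublogarithmic ratio. We prove this reduction (Lemma~\ref{lem:dispatch}) for arbitrary capacities.

\paragraph{Capacitated \mdr.} Our main result is proved in Section~\ref{sec:cap}.

\begin{thm}\label{th:main}
Preemptive \mdr has an $O(\log n/\log\log n)$-approximation algorithm. Each object is preempted at most three times.
\end{thm}

The main new ingredient is a structure theorem for metrics (Theorem~\ref{th:backbone}), which takes the place of the
random tree embedding. It provides one spanning tree, the {\em backbone}, and a set of {\em portals} for each distance
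scale $\Delta$. Two vertices at distance at most $\Delta$ are either within $O(\Delta)$ of each other in the backbone,
or both within $O(\Delta)$ of portals in the backbone. If a portal of scale $\Delta$ is given weight $\Delta$, then
the backbone and the portals of {\em all scales together} weigh only a constant times the minimum spanning tree. Each
object now makes four moves: up the backbone, in to a hub, out of the hub, and down the backbone. Each of the four
moves can be split among many vehicles that do not interact.

The ratios in Theorems~\ref{th:uncap} and~\ref{th:main} match the worst-case gap between the optimum and our lower
bound. For Theorem~\ref{th:main} this holds already with one vehicle (Subsection~\ref{subsec:tight}).

The schedule of~\cite{gnr} preempts each object at most once. Under this restriction we save a factor of $\log^2n$
(Subsection~\ref{subsec:one}).

\begin{thm}\label{th:one}
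There is an algorithm for \mdr that preempts each object at most once, and whose makespan is $O(\log n)$ times that of
an optimal preemptive schedule.
\end{thm}

The construction of the backbone loses only a constant factor in every metric. So better covers translate directly
into better ratios (Subsection~\ref{subsec:minor}). For graphs excluding a fixed minor, the previous ratio was
$O(\log^2n)$~\cite{gnr}.

\begin{thm}\label{th:minor}
Preemptive \mdr has an $O(1)$-approximation algorithm on metrics induced by graphs that exclude a fixed minor, and on
metrics of fixed doubling dimension.
\end{thm}

Theorems~\ref{th:main}--\ref{th:minor} also hold for {\em weighted} \mdr, where objects have different sizes.

\subsection{Related Work}

The closest earlier work is~\cite{gnr}. From it we take the reduction of the uncapacitated problem to demands between
depots, the use of min-max tree covers~\cite{egkrs}, and the high-girth example. Assigning pieces of a solution to
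nearby depots by a matching appears in~\cite{egkrs,gnr}. Our lower bound (L3) below rests on the observation, also
used in~\cite{gnr}, that only nearby vehicles can handle an object. Charikar and Raghavachari~\cite{cr} gave a constant
factor algorithm for one preemptive vehicle on a tree, and the first part of Lemma~\ref{lem:ascent} uses their method.
Gupta et al.~\cite{ghnr} obtained an $O(\log^2n)$ ratio for one vehicle with one preemption per object, which
Theorem~\ref{th:one} also improves. The non-preemptive problem behaves quite differently; see~\cite{zx1,zx2} for recent
algorithms and hardness results.

Preemptive \dr is related to network design with a single cable type, to which Mansour and Peleg~\cite{mp} applied
light spanners. The idea of paying for the weight of a network and for its stretch against two different lower bounds
comes from that setting. Spanners of stretch $O(\kappa)$ and lightness $O(n^{1/\kappa})$ were constructed by Chechik and
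Wulff-Nilsen~\cite{cw}, and Le and Solomon~\cite{ls} gave a general way to obtain light spanners from sparse ones. Our
proof of Theorem~\ref{th:backbone} follows these papers in charging all scales to one decreasing potential that starts
at the length of the minimum spanning tree. A light spanner does not by itself give a short schedule, since a vehicle
has to traverse the edges in an order that suits every object's path. The backbone supplies such an order.

Chang et al.~\cite{cclst} constructed tree covers of constant size, stretch and lightness for doubling metrics. Together
with the tree algorithm of~\cite{cr}, this implies the single vehicle case of Theorem~\ref{th:minor} for those metrics.
We also use two classical techniques: ball growing~\cite{a,ap} and tour splitting~\cite{fhk,hk}.

\subsection{Problem Definition and Preliminaries}

The input is a metric $(V,d)$ on $n$ vertices, a list of objects $i\in[m]$, and a list of vehicles $j\in[q]$ with
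depots $r_j\in V$. Object $i$ has a source $s_i$, a destination $t_i\ne s_i$ and a size $w_i\in(0,1]$. We normalize
the capacity to $1$, so the unweighted problem has $w_i=1/k$. All numbers are rational, and distinct vertices are at
positive distance. Vehicles move at unit speed, may wait, and may load and unload at any vertex. The total size on a
vehicle never exceeds $1$. Every vehicle starts at its depot at time $0$ and must return there, and every object must
end at its destination. The smallest possible makespan is denoted $\opt$.

For a set $D$ of objects, $U(D)$ is the set of their sources and destinations, $\mst(D)$ is the length of a minimum
spanning tree on $U(D)$, and $\flow(D)=\sum_{i\in D}w_i\,d(s_i,t_i)$. We call $U=U([m])$ the set of {\em terminals},
and put $N=\max\{4,|U|\}$. We prove Theorems~\ref{th:main} and~\ref{th:one} with $N$ in place of $n$. Logarithms are to
base two unless indicated.

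A tree $T$ may use any pair of vertices as an edge, with the length given by $d$. We write $d(T)$ for its total
length, $|T|$ for its number of vertices, and $d_T\ge d$ for its path metric. In a rooted tree, each vertex counts as
its own ancestor and descendant.

\paragraph{Lower bounds for \mdr.} Let $\lb$ be the least $B$ that satisfies the following three conditions. Each of
them remains true when $B$ increases.
\begin{itemize}
\item[(L1)] $d(s_i,t_i)\le B$ for every object $i$.
\item[(L2)] There are trees $F_1,\dots,F_q$, with $r_j\in F_j$ and $d(F_j)\le B$, that together contain $U$.
\item[(L3)] For every $D\subseteq[m]$, we have
$\flow(D)\le B\cdot|\{j\in[q]: d(r_j,s_i)\le B\mbox{ for some }i\in D\}|$.
\end{itemize}
We have $\lb\le\opt$. Indeed, a schedule of makespan $B$ clearly implies (L1) and (L2). Suppose that vehicle $j$ carries
object $i$ in this schedule. Following $i$ until it boards $j$, and then following $j$ home, shows that
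$d(s_i,r_j)\le B$. The sum over $D$ of size times distance carried is at least $\flow(D)$, and each vehicle contributes
at most $B$ to it. This gives (L3).

Even et al.~\cite{egkrs} gave a $4$-approximation algorithm for minimizing $B$ subject to (L2). Hence we can compute
trees $F_j\ni r_j$ that together contain $U$ and satisfy $d(F_j)\le4\,\lb$.

\paragraph{Splitting loads and tours.} Objects of total size $f$ can be divided into at most $1+2f$ {\em loads} of size
at most $1$. To see this, fill loads greedily, so that any two consecutive loads have total size above $1$. We use tour
splitting in the following form.

\begin{lem}\label{lem:split}
Let $T$ be a tree and $h>0$. Suppose that items with costs in $[0,h]$, of total cost $C$, are located at vertices of
$T$. Then the items can be partitioned into at most $1+(2d(T)+C)/h$ groups, such that each group has cost at most $2h$
and lies on a contiguous piece, of length at most $h$, of an Euler tour of $T$.
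\end{lem}
\begin{proof}
Follow an Euler tour at unit speed. On first reaching a vertex, pause for each of its items in turn, for a time equal
to the item's cost. This takes time $2d(T)+C$. Group the items according to the interval $[ah,(a+1)h)$, with $a$ an
integer, in which their pause begins.
\end{proof}

\paragraph{Trips, rounds and plans.} A {\em trip} is a walk together with loading and unloading instructions for one
vehicle, which starts and ends empty and respects the capacity. A trip is not tied to any depot. It is {\em
non-preemptive} if it loads no object twice. A {\em round} is a set of trips no two of which handle the same object,
so its trips can be run in any order or in parallel. A {\em plan} for $D$ is a sequence of rounds that visits only
vertices of $U(D)$ and takes each object of $D$ from its source to its destination. A plan with $p$ rounds of
non-preemptive trips preempts each object at most $p-1$ times.

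We will often use {\em reversal}. If a round moves each object $i$ from $u_i$ to $v_i$, then running its trips
backwards, with loading and unloading exchanged, moves each $i$ from $v_i$ to $u_i$.

\section{Uncapacitated Multi-Vehicle \dr}\label{sec:uncap}

We first construct the covers that are used throughout the paper (Subsection~\ref{subsec:covers}). We then show that it
suffices to find plans with few short trips (Subsection~\ref{subsec:dispatch}). These two subsections allow arbitrary
sizes. Without capacities the required plans are very simple, and Theorem~\ref{th:uncap} follows in
Subsection~\ref{subsec:uncap}.

\subsection{Covers by Shallow Trees}\label{subsec:covers}

\begin{defn}\label{def:cover}
Let $\sigma,\tau\ge1$, $X\subseteq U$ and $\Delta>0$. A {\em $(\sigma,\tau)$-cover of $X$ at scale $\Delta$} is a
family $\{Y_o\}_{o\in R}$ of trees on subsets of $X$, where $R\subseteq X$ and $Y_o$ is rooted at $o$, such that:
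\begin{enumerate}
\item Any $x,y\in X$ (possibly equal) with $d(x,y)\le\Delta$ lie in a common tree.
\item $d(o,x)\le\sigma\Delta$ for every vertex $x$ of $Y_o$.
\item For every $R'\subseteq R$, we have
$\sum_{o\in R'}\big(|Y_o|+d(Y_o)/\Delta\big)\le\tau\,\big|\bigcup_{o\in R'}V(Y_o)\big|$.
\end{enumerate}
An instance {\em has $(\sigma,\tau)$-covers} if such a family can be computed in polynomial time for all $X$ and
$\Delta$.
\end{defn}

\begin{lem}\label{lem:cover}
For every integer $\lambda\ge2$, every instance has $(\lceil\log_\lambda N\rceil,2\lambda)$-covers.
\end{lem}
\begin{proof}
Let $G$ be the graph on $X$ that joins vertices at distance at most $\Delta$. Start with $Z=X$, and repeat the following
until $Z$ is empty. Pick $o\in Z$, and let $Z_a$ be the set of vertices within $a$ hops of $o$ in $G[Z]$. Take the least
$a\ge0$ with $|Z_{a+1}|\le\lambda|Z_a|$. Let $Y_o$ be a breadth-first tree from $o$ that spans $Z_{a+1}$. Call $Z_a$ the
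{\em kernel} of $Y_o$, and delete it from $Z$.

Let $d(x,y)\le\Delta$. At the first step that deletes $x$ or $y$, both lie in $Z_{a+1}$, which gives condition~1. If
$a\ge1$ then $N\ge|Z_a|>\lambda^a$. So $a+1\le\lceil\log_\lambda N\rceil$ in all cases, which gives condition~2. Finally,
$|Y_o|+d(Y_o)/\Delta\le2|Y_o|\le2\lambda|Z_a|$. The kernels are disjoint and each lies in its own tree, so condition~3
follows by summing.
\end{proof}

Taking $\lambda=\lceil\log^{1/4}N\rceil$, every instance has $(\sigma,\tau)$-covers with
\begin{equation}\label{eq:param}
\sigma=O(\log N/\log\log N)\qquad\mbox{and}\qquad\tau=O(\log^{1/4}N).
\end{equation}

\subsection{Reduction to Plans}\label{subsec:dispatch}

Fix an instance with $(\sigma,\tau)$-covers. Call a nonempty set $D$ of objects {\em $B$-local} if $d(s_i,t_i)\le B$ for
all $i\in D$, and $U(D)$ has diameter at most $26\sigma B$. An {\em $\alpha$-plan} for a $B$-local set $D$ is a plan with
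at most four rounds, in which every trip has length at most $\alpha B$ and the total number of trips is at most
\begin{equation}\label{eq:count}
c\cdot\Big(1+\frac{\mst(D)}{\tau B}+\frac{\flow(D)}{B}\Big).
\end{equation}
Here $c$ is an absolute integer constant, chosen large enough for the constructions in this paper.

\begin{lem}\label{lem:dispatch}
Suppose that for every $B>0$, an $\alpha$-plan for any $B$-local set can be computed in polynomial time. Then algorithm
{\sf Dispatch} (Figure~\ref{fig:dispatch}) computes in polynomial time a schedule of makespan $O(\sigma+\alpha)\cdot\lb$.
In this schedule each object is loaded and unloaded exactly as in one of these plans.
\end{lem}

\begin{figure}[ht]
\begin{center}
\fbox{\parbox{0.93\textwidth}{\small
{\bf Input:} An instance of \mdr with $(\sigma,\tau)$-covers.
\begin{enumerate}
\item Compute trees $F_j\ni r_j$ that contain $U$ and have $d(F_j)\le4\,\lb$. Partition $U$ into sets
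$U_j\subseteq V(F_j)$. Choose a representative $x_j$ in each nonempty $U_j$, and let $X$ be the set of representatives.
Set $B=\max\{\max_i d(s_i,t_i),\ \frac14\max_j d(F_j)\}$.
\item\label{st:cover} Compute a $(\sigma,\tau)$-cover $\{Y_o\}$ of $X$ at scale $9B$.
\item\label{st:group} Partition the objects into sets $D_o$ as follows. If $s_i\in U_j$ and $t_i\in U_{j'}$, put $i$ in
one set $D_o$ such that $Y_o$ contains $x_j$ and $x_{j'}$.
\item For each nonempty $D_o$, compute an $\alpha$-plan, and let $Q_o=\{j\in[q]:d(r_j,o)\le14\sigma B\}$.
\item\label{st:match} By bipartite matching, assign each trip of each $D_o$ to a vehicle in $Q_o$, so that no vehicle
gets more than $20c$ trips in all. If this is impossible, double $B$ and return to Step~\ref{st:cover}.
\item For $p=1,\dots,4$, every vehicle runs those of its trips that belong to round $p$ of their plans, going out from
its depot and back for each one. It then waits until all vehicles have done so.
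\end{enumerate}}}
\end{center}
\caption{Algorithm {\sf Dispatch}.}\label{fig:dispatch}
\end{figure}

\begin{proof}
Every vertex of $U_j$, and also the depot $r_j$, is within $4B$ of $x_j$. So in Step~\ref{st:group} we have
$d(x_j,x_{j'})\le9B$, and a suitable tree $Y_o$ exists. Every vertex of $U(D_o)$ is within $9\sigma B+4B\le13\sigma B$ of
$o$, so each nonempty $D_o$ is $B$-local.

Suppose that Step~\ref{st:match} succeeds. The schedule is feasible, since round $p$ of every plan ends before round
$p+1$ begins. The depot of a vehicle in $Q_o$ is within $27\sigma B$ of all of $U(D_o)$. Hence the makespan is at most
$4\cdot20c\,(\alpha+54\sigma)B$.

The initial value of $B$ is positive and at most $\lb$. It remains to show that Step~\ref{st:match} succeeds whenever
$B\ge\lb$, for then the algorithm stops with $B\le2\,\lb$ after polynomially many doublings. We check Hall's condition.
Let $R'$ be any set of roots $o$ with $D_o\ne\emptyset$, and put $Q'=\bigcup_{o\in R'}Q_o$ and
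$X'=\bigcup_{o\in R'}V(Y_o)$. We bound the sum over $R'$ of each of the three terms in~\eqref{eq:count}.

If $x_j$ lies in $Y_o$ then $j\in Q_o$. Since also $R'\subseteq X'$, we get $|R'|\le|X'|\le|Q'|$.

The tree $Y_o$, together with the trees $F_j$ for $x_j\in V(Y_o)$, forms a connected graph that contains $U(D_o)$.
Doubling and shortcutting gives $\mst(D_o)\le2(d(Y_o)+4B|Y_o|)\le18B\,(|Y_o|+d(Y_o)/(9B))$. By condition~3 of
Definition~\ref{def:cover},
\[
\sum_{o\in R'}\frac{\mst(D_o)}{\tau B}\le18|X'|\le18|Q'|.
\]

A vehicle whose depot is within $B$ of a source of $D_o$ belongs to $Q_o$. So (L3), applied to $\bigcup_{o\in R'}D_o$,
gives $\sum_{o\in R'}\flow(D_o)/B\le|Q'|$.

The plans for $R'$ therefore have at most $20c\,|Q'|$ trips in total. By Hall's theorem, with $20c$ copies of each
vehicle, the assignment exists.
\end{proof}

\subsection{Algorithm for Uncapacitated \mdr}\label{subsec:uncap}

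An instance is uncapacitated if $\sum_iw_i\le1$. We use the following reduction.

\begin{lem}[{\cite[Section~2.1]{gnr}}]\label{lem:depot}
Given an uncapacitated instance with optimum $\opt$, one can compute in polynomial time an uncapacitated instance with
the same metric and vehicles, whose terminals are all depots and whose optimum is at most $17\,\opt$. Any schedule for
the new instance can be extended to one for the original instance. The extension adds at most $16\,\opt$ to the makespan,
and at most two preemptions per object, both at depots.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{th:uncap}]
After applying Lemma~\ref{lem:depot} we have $|U|\le t$. Use the covers of~\eqref{eq:param}. Given a $B$-local set $D$,
pick any $z\in U(D)$. Place the objects at their sources, as items of cost zero, and apply Lemma~\ref{lem:split} to a
minimum spanning tree of $U(D)$ with $h=\tau B$. For each group, one trip collects its objects and brings them to $z$.
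This is a round of at most $1+2\mst(D)/(\tau B)$ non-preemptive trips, each of length at most $(\tau+26\sigma)B$. The
same construction for the destinations, reversed, delivers the objects from $z$.

We thus have $(\tau+26\sigma)$-plans that preempt each object at most once, at a depot. By Lemma~\ref{lem:dispatch} the
ratio is $O(\sigma+\tau)=O(\log t/\log\log t)$.
\end{proof}

\section{Capacitated Multi-Vehicle \dr}\label{sec:cap}

With capacities we cannot send all objects of a region through one vertex. An object whose endpoints are close together
would then occupy space for far longer than $\flow(D)$ pays for. So we need hubs at every distance scale, and we cannot
afford a new spanning tree for each scale. Subsection~\ref{subsec:backbone} proves the structure theorem that resolves
this. Subsection~\ref{subsec:rounds} builds the two kinds of round that we need, and Subsection~\ref{subsec:main}
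combines them to prove Theorem~\ref{th:main}. The remaining subsections give the tight example and prove
Theorems~\ref{th:one} and~\ref{th:minor}.

\subsection{A Spanning Tree with Few Portals}\label{subsec:backbone}

Let $(W,d)$ be a metric on at least two vertices, with smallest positive distance $\delta$ and minimum spanning tree
length $M$. Define the scales $\Delta_j=12^j\delta$ for $0\le j\le J$, where $J\ge0$ is the least index such that
$\Delta_J$ is at least the diameter of $W$.

\begin{thm}\label{th:backbone}
One can compute in polynomial time a spanning tree $T$ of $W$ and sets $P_0,\dots,P_J\subseteq W$ with the following
properties.
\begin{enumerate}
\item {\bf Total weight:} $d(T)\le17M$ and $\sum_j\Delta_j|P_j|\le100M$.
\item {\bf Short detours:} If $x,y\in W$ and $d(x,y)\le\Delta_j$, then $d_T(x,\{y\}\cup P_j)\le33\Delta_j$.
\end{enumerate}
\end{thm}

We call $T$ the {\em backbone}, and the vertices of $P_j$ the {\em portals} of scale $\Delta_j$. Property~2 applies to
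both $(x,y)$ and $(y,x)$. So either $d_T(x,y)\le33\Delta_j$, or each of $x$ and $y$ is within $33\Delta_j$ of $P_j$
in $T$.

The algorithm is given in Figure~\ref{fig:backbone}. It starts from a minimum spanning tree and exchanges edges, one
scale at a time. It maintains a subtree $L$ of $T$, the {\em core}, whose length serves as a potential. For $x\in W$,
let $\pi(x)$ be the vertex of the current core that is nearest to $x$ in the current tree. In phase $j$, an edge is {\em
long} if its length exceeds $\Delta_j$.

\begin{figure}[ht]
\begin{center}
\fbox{\parbox{0.93\textwidth}{\small
Let $T$ and $L$ both be a minimum spanning tree of $W$, and fix $v_0\in W$.\\
For $j=0,\dots,J$, run the following {\em phase} with $\Delta=\Delta_j$.
\begin{enumerate}
\item {\bf Trim.} Root $L$ at $v_0$. The {\em reach} of a vertex $v\ne v_0$ of $L$ is the largest distance in $L$ from
the parent of $v$ to a descendant of $v$. Simultaneously remove from $L$ (but not from $T$) all vertices of reach at most
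$2\Delta$.
\item {\bf Mark.} Let $A$ consist of $v_0$, the vertices of $L$ whose degree in $L$ is not two, and the ends of the long
edges of $L$.
\item {\bf Exchange.} While there are $x,y\in W$ with $d(x,y)\le\Delta$ and $d_T(x,\{y\}\cup A)>33\Delta$:
\begin{enumerate}
\item Let $u=\pi(x)$ and $v=\pi(y)$. Let $z$ be the last vertex on the path from $u$ to $v$ in $L$ with
$d_T(u,z)\le18\Delta$. Let $S$ be the subpath from $u$ to $z$.
\item In $T$, delete one edge of $S$ that contains the midpoint of $S$, and insert the edge $uv$.
\item In $L$, delete all edges and interior vertices of $S$, and insert the edge $uv$.
\item Add $u$, $v$ and $z$ to $A$.
\end{enumerate}
\item Set $A_j=A$.
\end{enumerate}
{\bf Output:} The final tree $T$, and for each $j$ the set $P_j$ that consists of $A_j$ and the ends of all edges deleted
from $T$ in phases after $j$.}}
\end{center}
\caption{Algorithm {\sf Backbone}.}\label{fig:backbone}
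\end{figure}

\begin{cl}\label{cl:inv}
Throughout the exchange step of phase $j$, $T$ is a spanning tree, $L$ is a subtree of $T$, and the following hold with
$\Delta=\Delta_j$.
\begin{itemize}
\item[(I1)] $A$ is a subset of $V(L)$. It contains $v_0$, every vertex of $L$ whose degree in $L$ is not two, and the ends
of every long edge of $L$.
\item[(I2)] Every $x\in W$ has $d_T(x,\pi(x))\le12\Delta$. If $\pi(x)\notin A$ then $d_T(x,\pi(x))\le3\Delta$.
\end{itemize}
Moreover, each exchange inserts an edge of length at most $16\Delta$, decreases $d(L)$ by at least $\Delta$, and
enlarges $A$.
\end{cl}
\begin{proof}
We use induction over the run of the algorithm. At the start of phase $j$, every vertex is within $\Delta$ of $L$ in $T$.
This is trivial for $j=0$, and otherwise it is (I2) for the previous phase. The reach of a vertex is at least that of any
of its children, so trimming leaves a subtree that contains $v_0$. A trimmed vertex is within $2\Delta$ of the parent of
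its highest trimmed ancestor, and this parent stays in $L$. So after trimming, every vertex is within $3\Delta$ of $L$.
Thus (I1) and (I2) hold after marking.

Now consider an exchange for the pair $(x,y)$. Since $d_T(x,u)\le12\Delta$ and $d_T(x,A)>33\Delta$, we have $u\notin A$.
So the exchange enlarges $A$, and (I2) gives $d_T(x,u)\le3\Delta$. Using $d_T(y,v)\le12\Delta$, we obtain
\[
d(u,v)\le(3+1+12)\Delta=16\Delta\qquad\mbox{and}\qquad d_T(u,v)>(33-3-12)\Delta=18\Delta.
\]
In particular $z\ne v$. Every vertex of $S$ is within $21\Delta$ of $x$ in $T$, and hence is not in $A$. By (I1), every
vertex of $S$ has degree two in $L$, meets no long edge of $L$, and differs from $v_0$. The edge that follows $z$ on the
path to $v$ is therefore not long, and so
\[
17\Delta<d(S)\le18\Delta.
\]

The edge deleted from $T$ lies on the path from $u$ to $v$, so $T$ remains a spanning tree. Deleting the edges and
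interior vertices of $S$ from $L$ leaves exactly two components. One contains $u$, and the other contains $z$ and $v$.
The edge $uv$ joins them, so $L$ remains a subtree of $T$. Its length drops by $d(S)-d(u,v)>\Delta$. No vertex of $A$
leaves $L$, and the only surviving vertices of $L$ whose incident edges change are $u$, $v$ and $z$. Hence (I1) is
preserved.

For (I2), take any vertex $x'$ and let $p$ be the value of $\pi(x')$ before the exchange. The path from $x'$ to $p$ uses no
edge of the old core, so it survives. If $p$ is not an interior vertex of $S$, then $\pi(x')$ and its distance from $x'$
do not change. Otherwise $p\notin A$, so this path has length at most $3\Delta$. The deleted edge contains the midpoint of
$S$, so $p$ is still joined to $u$ or to $z$ by a part of $S$ of length at most $9\Delta$. The new $\pi(x')$ is then $u$ or
$z$. It belongs to the new set $A$, and it is within $12\Delta$ of $x'$.
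\end{proof}

Since $A$ grows with each exchange, a phase has at most $|W|$ exchanges. The number of phases is polynomial in the input
size, and hence so is the running time.

\begin{proof}[Proof of Theorem~\ref{th:backbone}]
{\bf Short detours.} Let $d(x,y)\le\Delta_j$. When phase $j$ ends, the current tree has a path of length at most
$33\Delta_j$ from $x$ to $\{y\}\cup A_j$. If all its edges are in the final tree, we are done. Otherwise follow it from $x$
up to the first missing edge. That edge was deleted after phase $j$, so we have arrived at a vertex of $P_j$.

{\bf Total weight.} In phase $j$, let $g_j$ be the length removed from $L$ by trimming, $b_j$ the number of long edges of
$L$ just after trimming, and $\nu_j$ the number of exchanges. The core starts with length $M$, so Claim~\ref{cl:inv} gives
\begin{equation}\label{eq:potential}
\sum_j(g_j+\nu_j\Delta_j)\le M.
\end{equation}
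The inserted edges have total length at most $\sum_j16\nu_j\Delta_j\le16M$. So all edges that ever belong to $T$ have total
length at most $17M$, and in particular $d(T)\le17M$. An edge of length $\ell$ is long only at the scales $\Delta_j<\ell$,
and these sum to at most $\frac{12}{11}\ell$. Therefore
\begin{equation}\label{eq:long}
\sum_jb_j\Delta_j\le\tfrac{12}{11}\cdot17M\le19M.
\end{equation}

Consider a leaf $v\ne v_0$ of the core just after trimming in phase $j$. Its reach exceeded $2\Delta_j$. So either its parent
edge is long, or a path of length more than $\Delta_j$ was trimmed below it. These edges and paths are disjoint for different
leaves, so there are at most $b_j+g_j/\Delta_j$ such leaves. The number of vertices with two or more children is at most the
number of such leaves. Adding $v_0$, the ends of the long edges, and three vertices per exchange, we get
\[
|A_j|\le1+4b_j+2g_j/\Delta_j+3\nu_j.
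\]
The diameter of $W$ is at most $M$, so $\Delta_J\le12M$ and $\sum_j\Delta_j\le14M$. With~\eqref{eq:potential}
and~\eqref{eq:long}, this yields $\sum_j\Delta_j|A_j|\le(14+76+3)M$.

Finally, an edge deleted in phase $j'$ adds two portals to each earlier scale. Its contribution to $\sum_j\Delta_j|P_j|$ is at
most $2\sum_{j<j'}\Delta_j\le\Delta_{j'}$. By~\eqref{eq:potential}, these contributions total at most $M$.
\end{proof}

\subsection{Moving Objects to Ancestors and to Hubs}\label{subsec:rounds}

The first kind of round moves objects up a rooted tree. The point is that objects which start in a small subtree can leave it
only along one common path. So one vehicle can take them all the way, without help from any other vehicle.

\begin{lem}\label{lem:ascent}
Let $T$ be a rooted tree on a subset of $U$, and let $h>0$. Suppose that each object $i$ of some set has to be moved from a
vertex $u_i$ to an ancestor $v_i$, where $\ell_i:=d_T(u_i,v_i)\le h$. Then one can compute a round that does this with at most
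$1+(2d(T)+\sum_iw_i\ell_i)/h$ trips in $T$, with either one of the following guarantees.
\begin{enumerate}
\item Each trip has length $O(h)$.
\item Each trip is non-preemptive and has length $O(h\sqrt{\log N})$.
\end{enumerate}
\end{lem}
\begin{proof}
Ignore objects with $u_i=v_i$. Apply Lemma~\ref{lem:split}, with object $i$ as an item of cost $w_i\ell_i$ located at $u_i$.
The number of groups is as claimed, and we serve each group by one trip.

Fix a group. Its vertices $u_i$ lie in a subtree of length at most $h$. Each $v_i$ either lies in this subtree, or is an ancestor
of the subtree's top vertex at distance at most $h$ from it. So there is a subtree $T'$ that contains all $u_i$ and $v_i$ of the
group, and
\[
d(T')\le2h,\qquad\sum_iw_i\ell_i\le2h,
\]
where sums now range over the group. A {\em traversal} is a depth-first tour of $T'$ from its top vertex. It has length at most
$4h$.

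{\bf Part 1.} Let $f_e$ be the total size of the objects whose paths use edge $e$. Make one traversal. Just before it goes up an
edge $e$, ferry these objects across $e$ in at most $1+2f_e$ return journeys. By induction they are all waiting at the lower end
of $e$ at that moment. The total length is at most $4h+\sum_{e\in T'}2d(e)(1+2f_e)\le16h$.

{\bf Part 2.} Let $\mu=\lceil\sqrt{\log N}\rceil$. A first traversal serves two kinds of objects by return journeys from $u_i$ to
$v_i$. Each object with $w_i>1/\mu$ travels alone, at cost $2\ell_i\le2\mu w_i\ell_i$. The other objects with $\ell_i\le h/N^2$ are
grouped by the pair $(u_i,v_i)$. A pair with total size $f$ needs at most $1+2f$ journeys, and there are at most $N^2$ pairs, so
these journeys cost at most $2h+4\sum_iw_i\ell_i$. The cost so far is $O(\mu h)$.

Each remaining object belongs to a {\em class} $\ell\in\{h2^{-a}:0\le a<2\mu^2\}$, defined by $\ell/2<\ell_i\le\ell$. We make $2\mu$
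more traversals and serve $\mu$ classes in each. During its traversal, a class has its own {\em compartment} of capacity $1/\mu$ in
the vehicle.

A {\em branch} at a vertex $z$ of $T'$ consists of an edge from $z$ to a child, together with the subtree of that child. Its {\em
height} is the largest distance in $T'$ from $z$ to one of its vertices. At each vertex, the traversals explore a highest branch
first. The other branches are called {\em secondary}. If we enter a secondary branch and then always descend into the first branch,
we trace a path whose length is the height of that secondary branch. These paths are edge-disjoint. So the heights of all secondary
branches sum to at most $d(T')\le2h$.

Object $i$ is loaded at the traversal's last visit to $u_i$. It is unloaded when the traversal next stands at $v_i$, unless it has been
delivered earlier by a flush. Hence the target $v_i$ of every object on board is an ancestor of the current vertex. To {\em flush} a
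compartment, the vehicle interrupts the traversal, climbs until it has delivered all objects of that compartment, and returns. The
compartment of class $\ell$ is flushed in two situations:
\begin{itemize}
\item[(a)] when the next object to be loaded into it does not fit;
\item[(b)] just before the traversal enters a secondary branch of height more than $\ell$.
\end{itemize}
This trip is non-preemptive and respects the capacity. It remains to bound the cost of the flushes.

We claim that a flush of class $\ell$ costs at most $4\ell$. Suppose that the traversal stands at $x$, with an object $i$ of class $\ell$
on board. The lowest common ancestor $z$ of $x$ and $u_i$ lies on the path from $u_i$ to $v_i$, so $d_T(z,v_i)\le\ell$. If $x\ne z$, the
traversal will visit $z$ again, and so $z\ne u_i$. Then $u_i$ lies in a branch at $z$ that was explored before the branch containing $x$.
The latter branch is thus secondary, and it was entered with $i$ on board. By rule~(b), its height is at most $\ell$. In all cases
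$d_T(x,v_i)\le2\ell$, which proves the claim.

At a flush of type (a), the contents of the compartment and the next object have total size more than $1/\mu$. Each object plays each of
these two roles at most once. So a class $\ell$ of total size $f$ has at most $2\mu f$ such flushes, which cost at most $8\mu f\ell$. Since
$\ell<2\ell_i$ for the objects of the class, the total over all classes is at most $16\mu\sum_iw_i\ell_i\le32\mu h$.

A secondary branch of height $H$ causes at most one flush of type (b) for each class $\ell<H$. These cost at most $\sum_{\ell<H}4\ell\le8H$, as
the classes form a geometric sequence. So all flushes of type (b) cost at most $16h$. The whole trip has length $O(\mu h)$.
\end{proof}

The second kind of round brings objects to the roots of many trees, which may overlap.

\begin{lem}\label{lem:hub}
Let $D$ be a set of objects, and $\mathcal Y$ a family of rooted trees on subsets of $U(D)$. Suppose that each $Y\in\mathcal Y$ has a {\em
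radius} $\rho_Y\in(0,h]$ that bounds the distance $d$ from its root to each of its vertices. Suppose that each object $i$ of a subset
$D'\subseteq D$ lies at a vertex of a tree $Y(i)\in\mathcal Y$. Then one can compute a round that takes each $i\in D'$ to the root of $Y(i)$,
using
\[
O\Big(1+\frac1h\Big(\mst(D)+\sum_{Y\in\mathcal Y}d(Y)+\sum_{i\in D'}w_i\,\rho_{Y(i)}\Big)\Big)
\]
non-preemptive trips in $U(D)$, each of length at most $9h$.
\end{lem}
\begin{proof}
Fix a tree $Y$ of radius $\rho$, and let $f$ be the total size of its objects. Apply Lemma~\ref{lem:split} to $Y$ with parameter $\rho$, giving
object $i$ the cost $w_i\rho$. There are at most $1+2d(Y)/\rho+f$ groups. Each has size at most $2$, and so it splits into at most five loads.
We collect each load by a {\em loop}, which goes from the root to the group's piece of the Euler tour, along that piece, and back to the root.
A loop has length at most $\min\{3\rho,4d(Y)\}$. Hence the loops of $Y$ have total length at most
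\[
5\cdot4d(Y)+5\,(2d(Y)/\rho+f)\cdot3\rho=50\,d(Y)+15f\rho.
\]

Now treat every loop of every tree as an item, located at its root, with cost equal to its length. Apply Lemma~\ref{lem:split} to a minimum
spanning tree of $U(D)$ with parameter $3h$. For each group, one trip follows its piece of the Euler tour and runs its loops on the way. Such a
trip has length at most $3h+6h$, and the number of trips is as claimed.
\end{proof}

\subsection{Algorithm for Capacitated \mdr}\label{subsec:main}

\begin{lem}\label{lem:plan}
Suppose that the instance has $(\sigma,\tau)$-covers. For any $B$-local set $D$, one can compute in polynomial time:
\begin{enumerate}
\item an $O(\sigma+\tau^2)$-plan;
\item an $O(\sigma+\tau^2+\tau\sqrt{\log N})$-plan whose trips are all non-preemptive.
\end{enumerate}
\end{lem}
\begin{proof}
Apply Theorem~\ref{th:backbone} to $W=U(D)$, so that $M=\mst(D)$, and root the backbone $T$ anywhere. For a portal $p\in P_j$, its {\em lift} is
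the highest ancestor of $p$ within distance $33\Delta_j$ of $p$ in $T$. Let $X_j$ be the set of lifts of $P_j$. Suppose that
$d_T(x,p)\le33\Delta_j$. Then the lowest common ancestor of $x$ and $p$ is within $33\Delta_j$ of $p$. So the lift of $p$ is an ancestor of $x$,
and it is within $66\Delta_j$ of $x$ in $T$.

For each $j$, compute a $(\sigma,\tau)$-cover $\mathcal Y_j$ of $X_j$ at scale $133\Delta_j$, and give its trees the radius $133\sigma\Delta_j$.
By condition~3 of Definition~\ref{def:cover} and Theorem~\ref{th:backbone},
\begin{equation}\label{eq:hubweight}
\sum_j\sum_{Y\in\mathcal Y_j}d(Y)\le\sum_j133\,\tau\Delta_j|P_j|=O(\tau M).
\end{equation}

{\bf Routes.} For $i\in D$, let $j$ be the least index with $d(s_i,t_i)\le\Delta_j$. Then $\Delta_j\le12\,d(s_i,t_i)$. We choose an ancestor $s_i'$
of $s_i$ and an ancestor $t_i'$ of $t_i$ as follows.
\begin{itemize}
\item If $d_T(s_i,t_i)\le33\Delta_j$, let $s_i'=t_i'$ be the lowest common ancestor of $s_i$ and $t_i$.
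\item Otherwise, each of $s_i$ and $t_i$ has a portal of $P_j$ within $33\Delta_j$ in $T$. Let $s_i'$ and $t_i'$ be the lifts of these portals.
Then $d(s_i',t_i')\le(66+1+66)\Delta_j$, so some tree $Y(i)\in\mathcal Y_j$ contains both. Let $D'$ be the set of objects in this case.
\end{itemize}
For all $i\in D$ and all $i\in D'$, respectively, we have
\begin{equation}\label{eq:stretch}
d_T(s_i,s_i'),\ d_T(t_i,t_i')\le792\,d(s_i,t_i)\qquad\mbox{and}\qquad\rho_{Y(i)}\le1596\,\sigma\,d(s_i,t_i).
\end{equation}

{\bf Rounds 1 and 4.} Round~1 moves each $i\in D$ from $s_i$ to $s_i'$. We use Lemma~\ref{lem:ascent} with $h=792\tau B$.
By~\eqref{eq:stretch} and $d(T)\le17M$, the number of trips is $O(1+(M+\flow(D))/(\tau B))$. The trips have length $O(\tau B)$, or length
$O(\tau B\sqrt{\log N})$ if they are to be non-preemptive. Round~4 moves each $i$ from $t_i'$ to $t_i$. It is obtained in the same way, by
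reversal.

{\bf Rounds 2 and 3.} Round~2 moves each $i\in D'$ from $s_i'$ to the root of $Y(i)$. We use Lemma~\ref{lem:hub} with the family
$\{Y(i):i\in D'\}$ and $h=1596(\sigma+\tau^2)B$. By~\eqref{eq:hubweight} and~\eqref{eq:stretch}, the number of trips is
\[
O\Big(1+\frac{\tau M+\sigma\,\flow(D)}{(\sigma+\tau^2)B}\Big)=O\Big(1+\frac M{\tau B}+\frac{\flow(D)}B\Big).
\]
The trips are non-preemptive and have length $O((\sigma+\tau^2)B)$. Round~3 moves each $i\in D'$ from the root of $Y(i)$ to $t_i'$. It is obtained
in the same way, by reversal.

The four rounds deliver every object. All hidden constants are absolute, so the number of trips satisfies~\eqref{eq:count}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Use the covers of~\eqref{eq:param}, and run {\sf Dispatch} with the plans from part~2 of Lemma~\ref{lem:plan}. By Lemma~\ref{lem:dispatch}, the
makespan is
\[
O\big(\sigma+\tau^2+\tau\sqrt{\log N}\big)\cdot\lb=O\Big(\frac{\log N}{\log\log N}+\log^{3/4}N\Big)\cdot\lb
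=O\Big(\frac{\log N}{\log\log N}\Big)\cdot\lb.
\]
Each plan has four rounds of non-preemptive trips, so each object is preempted at most three times.
\end{proof}

\subsection{Tight Example for the Lower Bounds}\label{subsec:tight}

In~\cite[Section~2.3]{gnr} there are uncapacitated instances with $\opt=\Omega(\log t/\log\log t)$, in which every vertex is a depot and every
object has $d(s_i,t_i)=1$. Conditions (L1)--(L3) hold there with $B=1$. So the ratio in Theorem~\ref{th:uncap} cannot be improved by comparing with
$\lb$. A variant of that example shows the same for Theorem~\ref{th:main} with only one vehicle.

By a theorem of Erd\H{o}s and Sachs~\cite{es}, for every $g\ge3$ there is a connected $g$-regular graph of girth at least $g$ on $n\le g^{O(g)}$
vertices. Thus $g=\Omega(\log n/\log\log n)$. Take its shortest-path metric and one vehicle. For each edge, create an object of size $1/g$ that has
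to go from one end to the other. A spanning tree has length $n-1$ and $\flow([m])=n/2$, so $\lb\le n$.

View any feasible tour as a walk in the graph. If it uses at least half of the $gn/2$ edges, its length is at least $gn/4$. Otherwise at least $gn/4$
objects never cross their own edge, and each of them is carried a distance of at least $g-1$. The vehicle holds at most $g$ objects, so the length is
then at least $(g-1)n/4$. In both cases $\opt=\Omega(\log n/\log\log n)\cdot\lb$.

These examples limit the lower bound, and they are not hardness results. The gap between Theorem~\ref{th:main} and the $\log^{1/4-\epsilon}n$ hardness
of~\cite{g} remains open.

\subsection{Schedules with One Preemption}\label{subsec:one}

If only one preemption is allowed, each object has to travel from its source straight to its hub. We therefore drop the backbone and pay separately for
each scale.

\begin{proof}[Proof of Theorem~\ref{th:one}]
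Lemma~\ref{lem:cover} with $\lambda=2$ gives covers with $\sigma=\lceil\log N\rceil$ and $\tau=4$. Let $D$ be $B$-local and $M=\mst(D)$. We give each
$i\in D$ a rooted tree $Y(i)$ that contains $s_i$ and $t_i$ and has radius at most $8\sigma\,d(s_i,t_i)$.

If $d(s_i,t_i)\le M/N^2$, we use the single edge $s_it_i$, which is shared by all objects with the same endpoints. These trees have total length at
most $M$.

Every other object has $\Delta/2<d(s_i,t_i)\le\Delta$ for some $\Delta=M2^{-a}$ with $0\le a<2\sigma$. Fix such a $\Delta$. Apply Lemma~\ref{lem:split}
to a minimum spanning tree of $U(D)$, with the vertices as items of cost zero and $h=\Delta$. After shortcutting, this partitions $U(D)$ into at most
$3M/\Delta$ paths of length at most $\Delta$. Let $X$ contain one representative from each path, and compute a cover of $X$ at scale $3\Delta$. Extend each
tree of the cover by attaching, at each of its vertices, the path that the vertex represents. The extended trees have radius at most $4\sigma\Delta$. By
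condition~3 of Definition~\ref{def:cover}, their total length is at most $3\Delta\tau|X|\le36M$. For an object of this scale, the representatives of $s_i$
and $t_i$ are within $3\Delta$ of each other. So some extended tree contains both $s_i$ and $t_i$, and we take it as $Y(i)$.

The trees in use have total length $O(\sigma M)$. Apply Lemma~\ref{lem:hub} to them with $h=8\sigma B$. We get a round of $O(1+M/B+\flow(D)/B)$ non-preemptive
trips, of length $O(\sigma B)$, that takes each object $i$ from $s_i$ to the root of $Y(i)$. By reversal, a second such round takes it on to $t_i$. Since
$\tau=4$, this is an $O(\log N)$-plan. It preempts each object at most once, and Lemma~\ref{lem:dispatch} completes the proof.
\end{proof}

\subsection{Constant Guarantee for Minor-Free and Doubling Metrics}\label{subsec:minor}

By Lemma~\ref{lem:dispatch} and part~1 of Lemma~\ref{lem:plan}, an instance with $(\sigma,\tau)$-covers has an $O(\sigma+\tau^2)$-approximation. So it suffices
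to find covers with constant parameters. For minor-free graphs we use the following consequence of the decomposition of Klein, Plotkin and Rao, in the form in
which it is also used in~\cite{gnr}.

\begin{thm}[\cite{kpr,agmw,blt}]\label{th:kpr}
For every fixed $r$ there are constants $\beta,\eta\ge1$ with the following property. Given an edge-weighted $K_r$-minor-free graph with shortest-path metric
$d$, and $\Delta>0$, one can compute in polynomial time a family of vertex sets, called clusters, such that each cluster has diameter at most $\beta\Delta$ under
$d$, each ball of radius $\Delta$ is contained in a cluster, and each vertex lies in at most $\eta$ clusters.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{th:minor}]
Clusters as in Theorem~\ref{th:kpr} also exist in a metric of doubling dimension $\mathrm{dim}$. Take a maximal set of vertices with pairwise distances above
$\Delta$, and the balls of radius $2\Delta$ around them. Then $\beta=4$, and the standard packing bound gives $\eta=2^{O(\mathrm{dim})}$.

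In either case, let $X\subseteq U$ and $\Delta$ be given. For each cluster that meets $X$, choose one of its vertices in $X$ as its center. For each center $o$,
let $Y_o$ be the star that joins $o$ to all other vertices of $X$ in the clusters with center $o$. Two vertices of $X$ at distance at most $\Delta$ lie in a
common star. Each edge of a star has length at most $\beta\Delta$, so $|Y_o|+d(Y_o)/\Delta\le(1+\beta)|Y_o|$. Each vertex lies in at most $\eta$ stars. The stars
therefore form a $(\beta,(1+\beta)\eta)$-cover, and both parameters are constants.
\end{proof}

In the schedule of Theorem~\ref{th:minor}, each object is handled by at most four trips. Within the first and the last of these, the vehicle may set it down and
pick it up again many times.

\end{document}
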